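\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newenvironment{claim}[1]{\par\smallskip\noindent\emph{Claim#1.}\space}{\par}
\newenvironment{claimproof}{\par\noindent\emph{Proof of claim.}\space}{\hfill$\square_{\text{claim}}$\par\smallskip}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Ktr}{K^{\omega}_{\mathrm{tr}}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Wc}{\mathcal{W}}
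\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lb}{\mathbb{L}}

\begin{document}

\title{Extracting indiscernible trees with $\omega+1$ levels requires large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grossberg and Shelah used a large cardinal to extend Morley's omitting types theorem from indiscernible sequences to indiscernible trees with $\omega+1$ levels. We show that large cardinals are necessary: the tree version implies that there are $\alpha$-Mahlo cardinals in $L$ for every countable $\alpha$, and so it is not provable in $\ZFC$. We then identify its exact consistency strength, which is an iterated form of stationary reflection lying below weak compactness. Under $V=L$ we compute the optimal width of the tree for every uncountable size of language. As an application, we show that the Hanf number for witnessing unsuperstability with given formulas in $\Lb_{\omega_1,\omega}$ can exceed the first Mahlo cardinal.
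\end{abstract}

\maketitle

\section*{Introduction}

In the absence of compactness, Ehrenfeucht--Mostowski models are built with Morley's method \cite{Morley}, which finds indiscernibles without realizing any new types.

\begin{fact}[{Morley; see \cite[Ch.~VII, \S5]{ShelahBook}}]\label{fact:Morley}
Let $M$ be a structure in a language of size at most $\kappa$, and let $(a_i)$ be a sequence in $M$ of length $\beth_{(2^\kappa)^+}$. There is an indiscernible sequence $(b_i)_{i<\omega}$ in an elementary extension of $M$ such that each $b_0\dots b_{n-1}$ has the type of some $a_{i_0}\dots a_{i_{n-1}}$ with $i_0<\dots<i_{n-1}$.
\end{fact}

This is what lets one deduce non-structure from the order property in infinitary logic \cite{Shelah72}. For unsuperstability, the appropriate index structures are the members of Shelah's class $\Ktr$, which we simply call trees. A \emph{tree} is a set $I\subseteq J^{\leq\omega}$ closed under initial segments, where $J$ is a linear order. It carries the initial segment relation $\trianglelefteq$, the meet $\wedge$, the lexicographic order $\lex$, and a predicate for each level. Its elements of length $\omega$ are its \emph{leaves}. Two finite tuples are \emph{similar} if they have the same quantifier-free type. A \emph{family} $(a_\eta)_{\eta\in I}$ consists of finite tuples whose lengths depend only on the level of $\eta$. It is \emph{indiscernible} if $a_{\bar\eta}$ and $a_{\bar\tau}$ have the same complete type whenever $\bar\eta$ and $\bar\tau$ are similar.

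\begin{defn}\label{defn:extraction}
Let $\kappa$ be an infinite cardinal. A tree $I$ has \emph{$\kappa$-extraction} if the following holds for every structure $M$ in a language of size at most $\kappa$ and every family $(a_\eta)_{\eta\in I}$ in $M$. There is an indiscernible family $(b_\eta)_{\eta\in\omega^{\leq\omega}}$ in an elementary extension of $M$ such that, for each finite $\bar\eta$, we have $\tp(b_{\bar\eta})=\tp(a_{\bar\tau})$ for some $\bar\tau$ in $I$ similar to $\bar\eta$.

We write $h(\kappa)$ for the least cardinal $\lambda$ such that $\lambda^{\leq\omega}$ has $\kappa$-extraction, and $h(\kappa)=\infty$ if there is none.
\end{defn}

This is the strong form of what Shelah calls the Ramsey property of $\Ktr$ \cite[\S1]{ShelahE59}. If one does not need to omit types, indiscernible trees exist in $\ZFC$ by compactness \cite[Ch.~VII, \S3]{ShelahBook}. Grossberg and Shelah \cite{GS} obtained indiscernible trees that do omit types, and with them a non-structure theorem for unsuperstable infinitary sentences, by assuming a Ramsey cardinal. (Suitable cardinals compatible with $V=L$ are enough; see \cite[\S1]{ShelahE59}.) This left open whether a large cardinal is needed at all. The problem reappears in Boney's theory of Erd\H{o}s--Rado classes, which are the index classes that admit a version of Fact~\ref{fact:Morley}. He treats trees without leaves, and he reports knowing no results in either direction for taller trees in that framework \cite[\S2.3]{Boney}.

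We show that large cardinals are needed, and we determine which ones. In Section~\ref{sec:deep} we define \emph{$\alpha$-deep} cardinals. An $\alpha$-deep cardinal is $\alpha$-Mahlo, and a weakly compact cardinal $\nu$ is $\alpha$-deep for every $\alpha<\nu$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If some tree has $\aleph_0$-extraction, then $L$ has an $\alpha$-Mahlo cardinal for every $\alpha<(2^{\aleph_0})^+$.
\item If $\nu>\kappa$ is weakly compact, then $h(\kappa)<\nu$.
\item If there is an $\alpha$-deep cardinal for every ordinal $\alpha$, then $h(\kappa)<\infty$ for every $\kappa$. Conversely, if $h(\kappa)<\infty$ for every $\kappa$, then $L$ has an $\alpha$-deep cardinal for every $\alpha$.
\item If $V=L$ and $\kappa$ is uncountable, then $h(\kappa)=\sup_{\alpha<\kappa^{++}}r_\alpha$, where $r_\alpha$ is the least $\alpha$-deep cardinal (or $\infty$).
\end{enumerate}
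\end{thm}

In particular, if $\ZFC$ is consistent, then it does not prove the tree version of Fact~\ref{fact:Morley}, however large a tree one starts from. We are not aware of any earlier lower bound on the strength of that statement.

The difficulty lies in the leaves. To make a leaf indiscernible from its neighbors over another leaf, one wants the two to be drawn from sets of very different sizes. This has to be repeated above every node, so large sets of leaves must remain large when they are restricted to smaller and smaller cardinals. Section~\ref{sec:positive} shows that this amount of reflection is sufficient. Sections~\ref{sec:gaps} and~\ref{sec:negative} show that it is unavoidable, by reading a descending sequence of reflection points off an indiscernible tree. Section~\ref{sec:application} applies the results to infinitary sentences.

\section{Deep stationary sets}\label{sec:deep}

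In this section, $S$ is a set or class of nonzero ordinals. A function $f$ is \emph{regressive} if $f(\delta)<\delta$ throughout its domain. A cardinal $\nu$ is \emph{$\alpha$-Mahlo} if it is inaccessible and, for each $\beta<\alpha$, the $\beta$-Mahlo cardinals are stationary in $\nu$. For an infinite cardinal $\rho$, let $E_\rho$ be the class of nonzero limit ordinals of cofinality at most $\rho$.

\begin{defn}\label{defn:deep}
Let $\nu$ be inaccessible. By recursion on $\alpha$, we say that $S$ is \emph{$\alpha$-deep in $\nu$} if every regressive function on $S\cap\nu$ has a fiber $S'$ such that
\begin{itemize}
\item $S'$ is unbounded in $\nu$, and
\item for each $\beta<\alpha$, $S'$ is $\beta$-deep in unboundedly many inaccessibles below $\nu$.
\end{itemize}
The cardinal $\nu$ is \emph{$\alpha$-deep} if $E_{\aleph_0}$ is $\alpha$-deep in $\nu$.
\end{defn}

This is a ranked relative of the reflection cardinals of Mekler and Shelah \cite{MS}, which carry a normal ideal whose positive sets reflect on positive sets. Note that if $S$ is $\alpha$-deep in $\nu$, then $S\cap\nu$ itself satisfies the two displayed conditions, as one sees from a constant function.

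\begin{lem}\label{lem:deep}
Suppose that $S$ is $\alpha$-deep in $\nu$.
\begin{enumerate}
\item Every superset of $S$ is $\alpha'$-deep in $\nu$ for every $\alpha'\leq\alpha$.
\item If $C\subseteq\nu$ is club and $f$ is regressive on $S\cap C$, then some fiber of $f$ is $\alpha$-deep in $\nu$. In particular, if $S$ is a union of fewer than $\nu$ sets, then one of them is $\alpha$-deep in $\nu$.
\item $\nu$ is $\alpha$-Mahlo. In particular, $\nu\geq\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows directly by induction on $\alpha$.

For (2), we may assume by (1) that $C$ consists of infinite cardinals. Suppose that no fiber $f^{-1}(\xi)$ is $\alpha$-deep in $\nu$, and let $g_\xi$ be a regressive function witnessing this. Using G\"odel's pairing function, define a regressive function on $S\cap\nu$ by
\[
g(\delta)=\begin{cases}\langle f(\delta),g_{f(\delta)}(\delta)\rangle+1,&\delta\in C,\\ \sup(C\cap\delta),&\delta\notin C.\end{cases}
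\]
The values in the second case are not successors. Hence each fiber of $g$ either is bounded or is a fiber of some $g_\xi$. This contradicts the assumption on $S$. For the second sentence of (2), take $C$ to be a final segment of $\nu$.

We prove (3) by induction on $\alpha$. Let $C$ be club in $\nu$ and let $\beta<\alpha$. By (2), $S\cap C$ is $\alpha$-deep in $\nu$, so it is $\beta$-deep in some $\nu'<\nu$. Then $\nu'$ is $\beta$-Mahlo, and $\nu'\in C$ because $C$ is unbounded in $\nu'$.
\end{proof}

\begin{prop}\label{prop:wc}
If $\nu$ is weakly compact and $\alpha<\nu$, then every stationary $S\subseteq\nu$ is $\alpha$-deep in $\nu$.
\end{prop}
\begin{proof}
We use induction on $\alpha$. A regressive function on $S$ has a stationary fiber $S'$ by Fodor's lemma. Fix $\beta<\alpha$. By induction, $S'$ is $\beta$-deep in $\nu$.

Let $R\subseteq V_\nu$ be the set of triples $(X,\beta',\nu')$ such that $\beta',\nu'<\nu$ and $X\subseteq\nu'$ is $\beta'$-deep in $\nu'$. For $\beta<\nu'\leq\nu$, the statement that $\nu'$ is inaccessible and $S'$ is $\beta$-deep in $\nu'$ is expressed by a fixed $\Pi^1_1$ sentence over $(V_{\nu'},\in,S'\cap\nu',R\cap V_{\nu'},\beta)$, since a fiber is specified by an ordinal. Weakly compact cardinals are $\Pi^1_1$-indescribable \cite[\S6]{Kanamori}, so this sentence holds at unboundedly many $\nu'<\nu$.
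\end{proof}

The next lemma is a form of the canonization lemma of Erd\H{o}s, Hajnal, and Rado \cite{EHR}.

\begin{lem}\label{lem:canon}
Let $\mu$ be an infinite cardinal, let $k<\omega$, and let $(\nu_t)_{t\in J}$ be distinct inaccessibles greater than $|J|+\mu$. Suppose that $S_t\subseteq\nu_t$ is $\alpha$-deep in $\nu_t$ for each $t$, and that $c$ colors the finite sequences from $\bigcup_tS_t$ with $\mu$ colors. Then there are $S'_t\subseteq S_t$, $\alpha$-deep in $\nu_t$, such that $c$ is constant on $S'_{t_0}\times\dots\times S'_{t_{l-1}}$ whenever $l\leq k$ and $t_0,\dots,t_{l-1}$ are distinct.
\end{lem}
\begin{proof}
Order $J$ by the size of $\nu_t$. A \emph{selection} is a function $p$, defined on at most $k$ elements of $J$, with $p(t)\in S_t$. Let $c^*(p)$ record the values of $c$ on all rearrangements of the values of $p$.

We construct sets $S_t=S^0_t\supseteq\dots\supseteq S^k_t$, each $\alpha$-deep in $\nu_t$, with the following property. Among selections from the sets $S^r_t$, the value $c^*(p)$ is unaffected by changing $p$ on the last $r$ elements of its domain (or anywhere, if the domain has fewer than $r$ elements). The sets $S^k_t$ are then as required.

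Given the $S^r_t$, choose $z(t)\in S^r_t$ for each $t$. For $\delta\in S^r_t$, let $F_t(\delta)$ be the function
\[
(q,u)\longmapsto c^*\bigl(q\cup\{(t,\delta)\}\cup z\res u\bigr),
\]
where $q$ is a selection with domain below $t$, $u\subseteq J$ is an $r$-element set above $t$, and $|q|+1+r\leq k$. Since $|J|<\nu_t$, we have $\sup_{s<t}\nu_s<\nu_t$. So there are fewer than $\nu_t$ pairs $(q,u)$, and $F_t$ takes fewer than $\nu_t$ values. By Lemma~\ref{lem:deep}, $F_t$ is constant on some $S^{r+1}_t\subseteq S^r_t$ that is $\alpha$-deep in $\nu_t$.

To change the last $r+1$ values of a selection from the new sets, first replace the last $r$ values by those of $z$, then change the preceding value, and then put in the desired last $r$ values. None of these steps changes $c^*$.
\end{proof}

\section{Tree extraction from deep sets}\label{sec:positive}

The proof in this section follows the outline of Morley's argument, with depth decreasing alongside the $\beth$-index. Mahlo degrees are used in a comparable way by Schmerl and Shelah \cite{SS}. The finite levels are handled by the following partition theorem.

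\begin{fact}[{Shelah \cite[Appendix, Thm.~2.6]{ShelahBook}; see also \cite[\S6]{KKS}}]\label{fact:tree-ER}
For all $n,k<\omega$ there is an $r<\omega$ with the following property. If $\chi$ is an infinite cardinal and the tuples of length at most $k$ from $(\beth_r(\chi)^+)^{\leq n}$ are colored with $\chi$ colors, then there is a nonempty subtree on which similar tuples have the same color and in which every node of length less than $n$ has $\chi^+$ immediate successors.
\end{fact}

If $t_0\lex\dots\lex t_{k-1}$ are sequences of a common length, their \emph{shape} is $(l_0,\dots,l_{k-2})$, where $l_i$ is the length of $t_i\wedge t_{i+1}$. The shape and the common length determine the tuple up to similarity. Let $\Sigma_n$ be the set of shapes with $1\leq k\leq n$ and all $l_i<n$.

\begin{thm}\label{thm:positive}
Let $\rho$ be an infinite cardinal and let $\kappa\geq\rho^{\aleph_0}$. Suppose that for every $\alpha<(2^\kappa)^+$, $E_\rho$ is $\alpha$-deep in some inaccessible $\nu\leq\lambda$. Then $\lambda^{\leq\omega}$ has $\kappa$-extraction.
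\end{thm}
\begin{proof}
Fix $M$ and $(a_\eta)_{\eta\in\lambda^{\leq\omega}}$. Let $\mu=2^\kappa$ and $E=E_\rho\cap\lambda$. For $\delta\in E$, choose $x_\delta:\rho\to\delta$ with cofinal range. For any $m\in\rho^{\leq\omega}$, the composition $x_\delta\circ m$ is an element of $\lambda^{\leq\omega}$. Our leaves will be the $x_\delta\circ m$ for a single $m\in\rho^\omega$. As $m$ will only be known at the end of the construction, we let the coloring allow for all choices. That is, $c(\delta_0,\dots,\delta_{k-1})$ is the function on $\rho^\omega$ given by
\[
m\longmapsto\tp\bigl(a_{(x_{\delta_i}\circ m)\res l}:i<k,\ l\leq\omega\bigr).
\]
Since $\kappa\geq\rho^{\aleph_0}$, there are at most $\mu$ colors.

For $\alpha<\mu^+$, put $w_\alpha=\beth_{\omega\cdot\alpha}(\mu)$. Every inaccessible above $\mu$ exceeds every $w_\alpha$. Let $m\in\rho^n$, and let $d$ be a function from $\Sigma_n$ to the set of colors. An \emph{$\alpha$-system for $(m,d)$} consists of a nonempty tree $T\subseteq\lambda^{\leq n}$, in which every node of length less than $n$ has $w_\alpha$ immediate successors, together with a pair $(\nu_t,S_t)$ for each $t\in T$ of length $n$, such that:
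\begin{enumerate}[(a)]
\item the $\nu_t$ are distinct inaccessibles with $\mu<\nu_t\leq\lambda$, and $S_t\subseteq E\cap\nu_t$ is $\alpha$-deep in $\nu_t$;
\item $x_\delta\circ m=t$ for all $\delta\in S_t$;
\item if $t_0,\dots,t_{k-1}$ has shape $s\in\Sigma_n$, then $c$ has constant value $d(s)$ on $S_{t_0}\times\dots\times S_{t_{k-1}}$.
\end{enumerate}
Call $(m,d)$ \emph{good} if it has $\alpha$-systems for unboundedly many $\alpha<\mu^+$. By thinning, it then has them for all $\alpha<\mu^+$. The pair $(\varnothing,\varnothing)$ is good by the hypothesis and Lemma~\ref{lem:deep}(3).

\begin{claim}{}
Every good pair $(m,d)$ with $m\in\rho^n$ extends to a good pair $(m',d')$ with $m'\in\rho^{n+1}$.
\end{claim}
\begin{claimproof}
There are at most $\mu$ extensions. So it suffices to turn an $(\alpha+1)$-system for $(m,d)$ into an $\alpha$-system for some extension.

Let $t\in T$ have length $n$. We first find $i_t<\rho$ such that
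\[
S_{t,j}=\{\delta\in S_t:x_\delta(i_t)=j\}
\]
is $(\alpha+1)$-deep in $\nu_t$ for unboundedly many $j<\nu_t$. Given $\xi<\nu_t$, each $\delta\in S_t$ above $\xi$ has some $i<\rho$ with $x_\delta(i)\geq\xi$. By Lemma~\ref{lem:deep}(2), we can make first $i$ and then $x_\delta(i)$ constant on an $(\alpha+1)$-deep set. Since $\rho<\nu_t$, the same $i$ occurs for unboundedly many $\xi$, and we take it as $i_t$.

Choose $w_{\alpha+1}$ such ordinals $j$. For each of them, choose an inaccessible $\nu_{t^\frown j}<\nu_t$ in which $S_{t,j}$ is $\alpha$-deep, and put $S_{t^\frown j}=S_{t,j}\cap\nu_{t^\frown j}$. There are unboundedly many choices and $|T|+w_{\alpha+1}<\nu_t$. We may therefore take these cardinals to be distinct, greater than $\mu$, and greater than every $\nu_u$ of the given system that is less than $\nu_t$. Doing this for every $t$ produces a tree $T'\subseteq\lambda^{\leq n+1}$ whose nodes of length $n+1$ satisfy (a).

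By Lemma~\ref{lem:canon}, we may shrink the new sets so that $c$ is constant on the product of any $n+1$ or fewer of them with distinct indices. Color each tuple of at most $n+1$ distinct nodes of length $n+1$ by this constant value, and color each node $t$ of length $n$ by $i_t$. This uses at most $\mu\leq w_\alpha$ colors, and $w_{\alpha+1}=\beth_\omega(w_\alpha)$. So Fact~\ref{fact:tree-ER} gives a $w_\alpha$-branching subtree of $T'$ on which $i_t$ has a constant value $i$ and on which the color of a tuple of shape $s\in\Sigma_{n+1}$ has a constant value $d'(s)$. This is an $\alpha$-system for $(m^\frown i,d')$.

If a tuple of nodes of length $n+1$ has shape in $\Sigma_n$, then the restrictions of its entries to $n$ are distinct and have the same shape. Hence $d'$ extends $d$.
\end{claimproof}

Apply the claim $\omega$ times, and let $m\in\rho^\omega$ and $d$ be the unions of the resulting good pairs. Take variables $(b_\eta)_{\eta\in\omega^{\leq\omega}}$. For each tuple of leaves $\eta_0\lex\dots\lex\eta_{k-1}$, of shape $s$ say, require that $(b_{\eta_i\res l}:i<k,\ l\leq\omega)$ realize the type $d(s)(m)$.

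To see that these requirements are consistent, fix such a tuple and an $n$ with $s\in\Sigma_n$. In a system for $(m\res n,d\res\Sigma_n)$, choose $t_0,\dots,t_{k-1}$ of shape $s$ and choose $\delta_i\in S_{t_i}$. By (b), the leaves $x_{\delta_i}\circ m$ also have shape $s$. Thus the assignment
\[
b_{\eta_i\res l}\longmapsto a_{(x_{\delta_i}\circ m)\res l}
\]
is well defined, and by (c) it meets the requirements for all subtuples of $\bar\eta$. Compactness now gives a realization in an elementary extension of $M$.

Every finite tuple in $\omega^{\leq\omega}$ consists of restrictions of the entries of an increasing tuple of leaves, obtained by extending its maximal entries. Similar tuples arise in the same way from tuples of leaves of the same shape. So the family $(b_\eta)$ is indiscernible. The assignment above shows that each $b_{\bar\eta}$ has the type of $a_{\bar\tau}$ for some $\bar\tau$ similar to $\bar\eta$.
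\end{proof}

\section{Countable sets and gaps in elementary submodels}\label{sec:gaps}

Throughout this section we assume that $0^\sharp$ does not exist. We need the following theorems of Jensen \cite{Jensen,DJ}, all of which can be found in \cite{Devlin}.

\begin{fact}\label{fact:Jensen}
\leavevmode
\begin{enumerate}
\item (Global square.) There are clubs $C_\gamma\subseteq\gamma$, for the limit ordinals $\gamma$ that are singular in $L$, with $\otp C_\gamma<\gamma$. If $\delta<\gamma$ is a limit point of $C_\gamma$, then $\delta$ is singular in $L$ and $C_\delta=C_\gamma\cap\delta$.
\item (Covering.) Every countable set of ordinals is contained in a constructible set of size at most $\aleph_1$. Every singular cardinal $\sigma$ is singular in $L$ and satisfies $\sigma^+=(\sigma^+)^L$.
\item (Square at singular cardinals.) If $\sigma$ is a singular cardinal, then there are clubs $D_\zeta\subseteq\zeta$, for limit $\zeta<\sigma^+$, such that $|D_\zeta|<\sigma$ and $D_\delta=D_\zeta\cap\delta$ whenever $\delta<\zeta$ is a limit point of $D_\zeta$.
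\end{enumerate}
\end{fact}

Here (3) is obtained from $\square_\sigma$ in $L$ by means of (2). We use it to build a covering matrix of a familiar kind; compare the Jensen matrices of \cite{FM}.

\begin{lem}\label{lem:matrix}
Let $\sigma$ be a singular cardinal of cofinality $\omega$, and let $(D_\zeta)$ be as in Fact~\ref{fact:Jensen}(3). Let $(\sigma_n)_{n<\omega}$ be an increasing sequence of uncountable cardinals cofinal in $\sigma$. There are sets $M_{\zeta,n}\subseteq\sigma$, for $\zeta<\sigma^+$ and $n<\omega$, such that:
\begin{enumerate}
\item $|M_{\zeta,n}|\leq\sigma_n$ and $M_{\zeta,n}\subseteq M_{\zeta,n+1}$;
\item every countable subset of $\sigma$ is contained in some $M_{\zeta,n}$;
\item if $\xi<\zeta$, then $M_{\xi,n}\subseteq M_{\zeta,n}$ for all sufficiently large $n$;
\item if $\zeta$ is a limit and $|D_\zeta|\leq\sigma_n$, then $M_{\zeta,n}=\bigcup_{\xi\in D_\zeta}M_{\xi,n}$.
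\end{enumerate}
\end{lem}
\begin{proof}
Let $(B_\zeta)_{\zeta<\sigma^+}$ list the constructible subsets of $\sigma$ of size at most $\aleph_1$. Put $M_{0,n}=\varnothing$ and $M_{\zeta+1,n}=M_{\zeta,n}\cup B_\zeta$. For limit $\zeta$, use (4) as the definition when $|D_\zeta|\leq\sigma_n$, and put $M_{\zeta,n}=\varnothing$ otherwise. Then (2) follows from covering, and (1) and (3) follow by induction on $\zeta$.
\end{proof}

Fix an infinite cardinal $\lambda$. Let $\lambda^*=(\lambda^+)^L$ and $\theta=(2^{2^\lambda})^+$, and let
\[
\Wc=(H(\theta),\in,<^*,\lambda),
\]
where $<^*$ well-orders $H(\theta)$. If $N\prec\Wc$ and $\gamma<\lambda^*$, we write $\gamma^N$ for the least ordinal in $N$ that is at least $\gamma$. It exists because $\lambda^*\in N$. We call $\gamma$ a \emph{gap} of $N$ if $\gamma\notin N$ and $\gamma=\sup(N\cap\gamma)$.

The point of the next lemma is that the finite set $\Gamma(x)$ does not depend on $N$.

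\begin{lem}\label{lem:gaps}
There is a function $\Gamma$, definable in $\Wc$ without parameters, that assigns a finite set $\Gamma(x)\subseteq\lambda^*$ to each countable $x\subseteq\lambda$ and has the following property. Suppose that $N\prec\Wc$ is countable, $x\subseteq N$, and no countable member of $N$ contains $x$. Then there is a $\gamma\in\Gamma(x)\setminus N$ such that either
\begin{enumerate}[(i)]
\item $\gamma^N=|\gamma|^+$, or
\item $\gamma$ is a gap of $N$ and $\gamma^N$ is regular in $L$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the $<^*$-least sequence $(C_\gamma)_{\gamma<\lambda^*}$ as in Fact~\ref{fact:Jensen}(1). For each relevant $\sigma\leq\lambda$, we use the $<^*$-least objects as in Lemma~\ref{lem:matrix}.

Given $x$, we define sets $A_0,A_1,\dots$ containing $x$, starting with $A_0=\lambda$ and stopping when we reach a countable set. If $\sigma=|A_k|$ is uncountable, let $\pi:A_k\to\sigma$ be the $<^*$-least bijection and let $y=\pi[x]$.
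\begin{itemize}
\item If $\cf\sigma>\omega$, let $\zeta_k=\sup\{\xi+1:\xi\in y\}$ and $A_{k+1}=\pi^{-1}[\zeta_k]$.
\item If $\cf\sigma=\omega$, let $\zeta_k<\sigma^+$ be least such that $y\subseteq M_{\zeta_k,n}$ for some $n$. Let $A_{k+1}=\pi^{-1}[M_{\zeta_k,n}]$ for the least such $n$.
\end{itemize}
The cardinalities decrease, so the process stops at some $A_r$. Each $\zeta_k$ is less than $\lambda^*$, by Fact~\ref{fact:Jensen}(2). Let $\Gamma(x)$ be the closure of $\{\zeta_0,\dots,\zeta_{r-1}\}$ under the partial function $\gamma\mapsto\otp C_\gamma$. This function is regressive, so $\Gamma(x)$ is finite.

Now let $N$ be as in the statement. Since $A_0\in N$ and $A_r\notin N$, there is a $k$ with $A_k\in N$ and $A_{k+1}\notin N$. Let $\sigma$, $\pi$, $y$, and $\zeta=\zeta_k$ be the objects at that step. Then $\sigma,\pi\in N$ and $y\subseteq N$, while $\zeta\notin N$.

\begin{claim}{}
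Either $\zeta^N=|\zeta|^+$ or $\zeta$ is a gap of $N$.
\end{claim}
\begin{claimproof}
If $\cf\sigma>\omega$, then $\zeta$ is a supremum of elements of $N$, so it is a gap. Suppose that $\cf\sigma=\omega$, and put $\nu=\zeta^N\leq\sigma^+$. If $\nu=\sigma^+$, then $\zeta>\sigma$ because $\sigma\in N$, and so $\nu=|\zeta|^+$.

Suppose then that $\nu<\sigma^+$. The ordinal $\nu$ is a limit, since otherwise its predecessor would be in $N$ and at least $\zeta$. Let $\delta=\sup(N\cap\nu)\leq\zeta$. By elementarity $\delta$ is a limit point of $D_\nu$, so $D_\delta=D_\nu\cap\delta$. By Lemma~\ref{lem:matrix}, we can choose $n$ with $y\subseteq M_{\nu,n}$ and $|D_\nu|\leq\sigma_n$. Each element of $y$ lies in $M_{\xi,n}$ for some $\xi\in D_\nu$. Since $y\subseteq N$, we can find such a $\xi$ in $N$, and then $\xi\in D_\delta$. Hence $y\subseteq M_{\delta,n}$. The minimality of $\zeta$ gives $\zeta=\delta$, so $\zeta$ is a gap.
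\end{claimproof}

By the claim, we may assume that $\Gamma(x)$ contains a gap of $N$. Let $\gamma$ be the least such gap, and let $\nu=\gamma^N$, which is again a limit ordinal. Suppose that $\nu$ is singular in $L$. Then $C_\nu\in N$, and $N\cap C_\nu$ is cofinal in $\gamma$. Therefore $\gamma\in C_\nu$ and $C_\gamma=C_\nu\cap\gamma$. Let $\bar\gamma=\otp C_\gamma\in\Gamma(x)$, and let $e\in N$ be the increasing enumeration of $C_\nu$. Since $e(\bar\gamma)=\gamma$, we have $\bar\gamma\notin N$. Also, $e^{-1}[N\cap C_\nu]$ is a subset of $N$ cofinal in $\bar\gamma$. Thus $\bar\gamma<\gamma$ is a gap of $N$, which contradicts the choice of $\gamma$. So (ii) holds.
\end{proof}

\section{Deep sets from tree extraction}\label{sec:negative}

In this section, let $\rho=\aleph_0$ if $V=L$, and let $\rho=\aleph_2$ otherwise. If $0^\sharp$ does not exist, then covering shows that every ordinal of cofinality $\omega$ belongs to $(E_\rho)^L$.

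For each infinite cardinal $\lambda$, choose $\Wc$ as in Section~\ref{sec:gaps} and let $\Ac_\lambda=(H((2^\theta)^+),\in,\Wc)$, with $\Wc$ named by a constant. Statements about elementary submodels and Skolem hulls of $\Wc$, including Lemma~\ref{lem:gaps}, are first-order in $\Ac_\lambda$. Let $T_0$ be the set of first-order sentences true in all structures of this form. An \emph{$\omega$-model} is a model whose natural numbers are standard.

Let $\varphi_n(x,y)$ say that $x$ is a function from $\omega$ to $\lambda$ and $x(n)=y$. We call a family $(b_\eta)$ of elements \emph{coding} if, for every leaf $\eta$ and every node $s$ of finite length $n$,
\[
\varphi_n(b_\eta,b_s)\quad\Longleftrightarrow\quad s\trianglelefteq\eta.
\]

\begin{prop}\label{prop:omega}
Assume that $0^\sharp$ does not exist. Let $\Mc$ be an $\omega$-model of $T_0$, possibly with additional structure, that contains an indiscernible coding family $(b_\eta)_{\eta\in\omega^{\leq\omega}}$. Let $\alpha$ be an ordinal of $\Mc$. Suppose that the ordinals $\beta\leq\alpha$ of $\Mc$ are externally well-ordered, and that each of them is the only realization of its type in $\Mc$. Then $\Mc$ satisfies the statement ``in $L$, $E_\rho$ is $\alpha$-deep in some inaccessible $\nu\leq\lambda$.''
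\end{prop}
\begin{proof}
All set-theoretic notions are computed in $\Mc$, but the sequences indexed by $i$ below are external.

Let $\eta$ be the leaf with constant value $1$, and let $x=b_\eta$. Let $\eta^-_l$ and $\eta^+_l$ be the leaves obtained from $\eta$ by changing the value at $l$ to $0$ and $2$, respectively. Write $x^\pm_l=b_{\eta^\pm_l}$. By indiscernibility,
\begin{equation}\label{eq:pairs}
\tp(x^-_l,x)=\tp(x,x^+_l).
\end{equation}
For a finite set $F$ of leaves other than $\eta$, let $N(F)\prec\Wc$ be the Skolem hull of $\{b_\tau:\tau\in F\}\cup\ran x$. Since $\Mc$ is an $\omega$-model, every element of $N(F)$ is definable in $\Mc$ from the $b_\tau$ with $\tau\in F$ and finitely many of the $x(n)=b_{\eta\res n}$. Indiscernibility therefore gives the following.
\begin{itemize}
\item[$(*)$] For any finite tuple $\bar e$ from $N(F)$ and all sufficiently large $l$, the elements $x^-_l$, $x$, and $x^+_l$ have the same type over $\bar e$.
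\end{itemize}

No countable member of $N(F)$ contains $\ran x$. Otherwise, let $e\in N(F)$ enumerate such a set with domain $\omega$, and take $l$ as in $(*)$. We have $x(l+1)=e(r)$ for a standard $r$, and so $x^+_l(l+1)=e(r)=b_{\eta\res(l+1)}$. This is impossible, since the family is coding and $\eta\res(l+1)$ is not an initial segment of $\eta^+_l$. Hence Lemma~\ref{lem:gaps} applies to $\ran x$ and each $N(F)$.

\begin{claim}{ 1}
There are an ordinal $\gamma>\alpha$ and countable $N_0\subseteq N_1\subseteq\cdots$, all elementary in $\Wc$, such that $\gamma$ is a gap of each $N_i$ and the ordinals $\nu_i=\gamma^{N_i}$ are strictly decreasing, inaccessible in $L$, and at most $\lambda$.
\end{claim}
\begin{claimproof}
Let $\gamma_0(x)<\dots<\gamma_{k-1}(x)$ list $\Gamma(\ran x)$. Here $k$ is standard, and each $\gamma_j$ is a partial function definable in $\Wc$. By indiscernibility, it is defined at $b_\tau$ for every leaf $\tau$.

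Start with $F_0=\varnothing$. Given $F_i$, let $N_i=N(F_i)$. Choose $l=l_i$ as in $(*)$ for the ordinals $\gamma_j(x)^{N_i}$ with $j<k$, and put $F_{i+1}=F_i\cup\{\eta^-_l,\eta^+_l\}$. By the pigeonhole principle, a single $\gamma=\gamma_j(x)$ satisfies the conclusion of Lemma~\ref{lem:gaps} for infinitely many of the $N_i$. As the $N_i$ increase, $\gamma$ belongs to none of them. Put $\nu_i=\gamma^{N_i}$.

Fix $i$, and let $\gamma^\pm=\gamma_j(x^\pm_{l_i})$. These two ordinals belong to $N_{i+1}$, so they differ from $\gamma$. By \eqref{eq:pairs}, one of them is greater than $\gamma$. By the choice of $l_i$, both are less than $\nu_i$. Consequently
\[
\gamma<\nu_{i+1}<\nu_i.
\]
Moreover, $\gamma^-$ and $\gamma$ are distinct and have the same type, so $\gamma>\alpha$.

Since the $\nu_i$ are distinct, alternative (i) of Lemma~\ref{lem:gaps} holds for at most one $i$. After passing to a subsequence, we may assume that $\gamma$ is a gap of every $N_i$ and that every $\nu_i$ is regular in $L$. If $\nu_i=(\sigma^+)^L$ for a cardinal $\sigma$ of $L$, then $\sigma\in N_i$, and so $\sigma<\gamma<\nu_{i+1}<(\sigma^+)^L$. This contradicts the regularity of $\nu_{i+1}$ in $L$. So $\nu_i$ is an uncountable regular limit cardinal of $L$, and it is therefore inaccessible there. Since $\nu_i\leq\lambda^*$, it follows that $\nu_i\leq\lambda$.
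\end{claimproof}

Let $P_i$ be the set of elements of $L_\theta$ that are definable in $L_\theta$ from ordinals less than $\gamma$ and elements of $N_i\cap L_\theta$. Note that $P_i\subseteq P_{i+1}$.

\begin{claim}{ 2}
If $X\in P_i$ is a subset of $\nu_i$ and has an element that is at least $\gamma$, then $X$ is unbounded in $\nu_i$.
\end{claim}
\begin{claimproof}
Suppose that $\sup X<\nu_i$. Since $\sup X\in P_i$, we have $\sup X=g(\bar\xi)$ for some $\bar\xi\in\gamma^r$ and some constructible function $g:\nu_i^r\to\nu_i$ in $N_i$. Choose $\zeta\in N_i\cap\gamma$ above the entries of $\bar\xi$. As $\nu_i$ is regular in $L$, the ordinal $\sup g[\zeta^r]$ is less than $\nu_i$. It also belongs to $N_i$, so it is less than $\gamma$. Thus $\sup X<\gamma$, which is a contradiction.
\end{claimproof}

From now on, depth is computed in $L$. At inaccessibles up to $\lambda$, this is the same as computing it in $L_\theta$.

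\begin{claim}{ 3}
For all $\beta\leq\alpha$ and $i<\omega$, every set $S\in P_i$ of nonzero ordinals with $\gamma\in S$ is $\beta$-deep in $\nu_i$.
\end{claim}
\begin{claimproof}
We use external induction on $\beta$, for all $i$ at once. Suppose that the claim fails for $\beta$, $i$, and $S$, and let $f$ be the $<_L$-least regressive function on $S\cap\nu_i$ witnessing the failure. Since $\beta<\gamma$, we have $f\in P_i$. Since $f(\gamma)<\gamma$, the fiber $S'$ containing $\gamma$ also belongs to $P_i$. By Claim~2, $S'$ is unbounded in $\nu_i$.

Let $\beta'<\beta$, and let $X$ be the set of inaccessibles of $L$ below $\nu_i$ in which $S'$ is $\beta'$-deep. Then $X\in P_i$. Since $S'\in P_{i+1}$, the induction hypothesis gives $\nu_{i+1}\in X$. By Claim~2 again, $X$ is unbounded in $\nu_i$. So $S'$ satisfies both conditions in Definition~\ref{defn:deep}, contrary to the choice of $f$.
\end{claimproof}

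Being a gap of a countable model, $\gamma$ has cofinality $\omega$. Hence it belongs to $(E_\rho)^L\cap\lambda^*$, which is an element of $N_0\cap L_\theta$. By Claim~3, this set is $\alpha$-deep in $\nu_0$.
\end{proof}

\begin{thm}\label{thm:negative}
Let $\lambda$ be an infinite cardinal, and suppose that a tree $I$ with at most $\lambda$ nodes of finite length has $\kappa$-extraction. Then for every $\alpha<(2^\kappa)^+$, it holds in $L$ that $E_\rho$ is $\alpha$-deep in some inaccessible $\nu\leq\lambda$.
\end{thm}
\begin{proof}
First note that $\lambda>2^\kappa$. Otherwise, $\kappa$ unary predicates would give all nodes of finite length different types, and no two distinct nodes could realize the type of $(b_{\langle0\rangle},b_{\langle1\rangle})$ for an indiscernible family $(b_\eta)$.

If $0^\sharp$ exists, then every uncountable cardinal is weakly compact in $L$ \cite[\S9]{Kanamori}. In that case we apply Proposition~\ref{prop:wc} in $L$ to $\nu=(2^\kappa)^+$. So assume that $0^\sharp$ does not exist.

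Let $M$ be the expansion of $\Ac_\lambda$ by a constant for $\alpha$, by $\kappa$ unary predicates that separate the ordinals $\beta\leq\alpha$, and by Skolem functions. Choose distinct ordinals $a_s<\lambda$ for the nodes $s\in I$ of finite length. For a leaf $\eta\in I$, let $a_\eta$ be the function $n\mapsto a_{\eta\res n}$. This family is coding. Let $(b_\eta)$ be given by $\kappa$-extraction, and let $\Mc$ be its Skolem hull. Then $(b_\eta)$ is coding, $\Mc\equiv M$, and every type of a finite tuple realized in $\Mc$ is realized in $M$. In particular, $\Mc$ is an $\omega$-model.

Send each ordinal $\beta\leq\alpha$ of $\Mc$ to the unique element of $M$ with the same type. Since types of pairs are realized in $M$, this is a strictly increasing map into $\alpha+1$. So the hypotheses of Proposition~\ref{prop:omega} hold. Its conclusion is a first-order sentence, so it holds in $M$, and hence it is true.
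\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) follows from Theorem~\ref{thm:negative} and Lemma~\ref{lem:deep}(3), applied in $L$.

For (2), we may increase $\kappa$ so that $2^{\aleph_0}\leq\kappa<\nu$. For each $\alpha<(2^\kappa)^+$, Proposition~\ref{prop:wc} shows that $\nu$ is $(\alpha+1)$-deep, so we can choose an $\alpha$-deep cardinal below $\nu$. The supremum of the chosen cardinals is less than $\nu$, and Theorem~\ref{thm:positive} applies to it.

The first half of (3) follows from Theorem~\ref{thm:positive} in the same way. Conversely, suppose that $h(\kappa)<\infty$ for all $\kappa$. By Theorem~\ref{thm:negative}, it holds in $L$ that for every $\alpha$, $E_\rho$ is $\alpha$-deep in some inaccessible. By Theorem~\ref{thm:positive}, applied in $L$ with this fixed $\rho$, we have $h^L(\kappa)<\infty$ for all $\kappa$. Now apply Theorem~\ref{thm:negative} inside $L$, where its parameter $\rho$ is $\aleph_0$.

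For (4), we have $\rho=\aleph_0$, $\kappa\geq2^{\aleph_0}$, and $(2^\kappa)^+=\kappa^{++}$. Theorems~\ref{thm:positive} and~\ref{thm:negative} give the two inequalities.
\end{proof}

\section{An application to infinitary unsuperstability}\label{sec:application}

Let $\psi$ be a sentence of $\Lb_{\kappa^+,\omega}$ in a language of size at most $\kappa$, and let $\bar\varphi=(\varphi_n)_{n<\omega}$ be quantifier-free formulas. A \emph{$\lambda$-witness} for $(\psi,\bar\varphi)$ is a family $(a_\eta)_{\eta\in\lambda^{\leq\omega}}$ in a model of $\psi$ such that, for $\eta\in\lambda^\omega$ and $s\in\lambda^n$, $\varphi_n(a_\eta,a_s)$ holds exactly when $s\trianglelefteq\eta$. The \emph{$\lambda$-unsuperstability property} of \cite{GS} says that there is a $\lambda$-witness for some $\bar\varphi$.

\begin{prop}\label{prop:stretch}
If $(\psi,\bar\varphi)$ has a $\lambda$-witness for some $\lambda\geq h(\kappa)$, then it has indiscernible $\lambda'$-witnesses for all infinite $\lambda'$, and $\psi$ has $2^\chi$ non-isomorphic models in every cardinality $\chi>\kappa$. In particular, this holds when $\lambda>\kappa$ is weakly compact.
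\end{prop}
\begin{proof}
By Chang's presentation theorem, the models of $\psi$ are the reducts of those models of a first-order theory, in a language of size $\kappa$, that omit a certain set of types. Expand the given model accordingly, add Skolem functions, and apply $\kappa$-extraction. By compactness, the resulting indiscernible family can be re-indexed by any tree. Its Skolem hull realizes no new types, so it is a model of $\psi$, and the family is still a witness.

The count of models now follows, as in \cite{GS}, from a theorem of Shelah \cite[Ch.~VIII, \S2]{ShelahBook}, stated in this form in \cite[\S1]{ShelahE59}: given an indiscernible witness in a Skolemized language of size $\kappa$ and a cardinal $\chi>\kappa$, there are $2^\chi$ trees of size $\chi$ such that no bijection between two of the corresponding hulls preserves all the $\varphi_n$ and their negations.
\end{proof}

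For a formula with the order property, Fact~\ref{fact:Morley} shows that a witness of length $\beth_{(2^\kappa)^+}$ can be made indiscernible and then lengthened at will. Both conclusions can fail for unsuperstability.

\begin{thm}\label{thm:sentence}
Assume that $0^\sharp$ does not exist. There are $\psi\in\Lb_{\omega_1,\omega}$ and atomic formulas $\bar\varphi$ such that:
\begin{enumerate}
\item $(\psi,\bar\varphi)$ has a $\lambda$-witness for every infinite cardinal $\lambda$ below the least $\omega$-Mahlo cardinal of $L$, and for every infinite $\lambda$ if there is no such cardinal;
\item no $\omega$-witness for $(\psi,\bar\varphi)$ is indiscernible, even for quantifier-free formulas;
\item $(\psi,\bar\varphi)$ has no $\lambda$-witness with $\lambda$ weakly compact.
\end{enumerate}
\end{thm}
\begin{proof}
Expand the language of $T_0$ by a relation symbol for each formula, and let the $\varphi_n$ be the symbols for the formulas of Section~\ref{sec:negative}. Let $\psi$ assert $T_0$, the definitions of the new symbols, that the natural numbers are standard, and that no $\nu\leq\lambda$ is $\omega$-Mahlo in $L$.

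For $\lambda$ as in (1), $\Ac_\lambda$ expands to a model of $\psi$, and the coding family in the proof of Theorem~\ref{thm:negative} is a $\lambda$-witness. Statement (2) follows from Proposition~\ref{prop:omega} with $\alpha=\omega$, together with Lemma~\ref{lem:deep}(3). Statement (3) follows from (2) and Proposition~\ref{prop:stretch}.
\end{proof}

Thus, if $L$ has no $\omega$-Mahlo cardinal, even the weaker Ramsey property of $\Ktr$ for $\Lb_{\omega_1,\omega}$ in \cite[\S1]{ShelahE59} fails. That property asks only that the indiscernible tree preserve the infinitary formulas that hold of all tuples of a given similarity type.

\begin{cor}
Suppose that $V=L$ and there is a weakly compact cardinal. Let $\lambda$ be least such that every pair $(\psi,\bar\varphi)$ with $\psi\in\Lb_{\omega_1,\omega}$ that has a $\lambda$-witness has witnesses of all widths. Then $\lambda$ is at least the first $\omega$-Mahlo cardinal and less than the first weakly compact cardinal.
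\end{cor}
\begin{proof}
The lower bound is Theorem~\ref{thm:sentence}. The upper bound follows from Proposition~\ref{prop:stretch} and Theorem~\ref{thm:main}(2).
\end{proof}

These lower bounds concern indiscernible trees and fixed witnessing formulas. They do not show that large cardinals are needed for the conclusion about the number of models.

\section{Some questions}\label{sec:questions}

For countable languages, our results do not determine the optimal width exactly. Under $V=L$, they give
\[
\sup_{\alpha<\omega_2}r_\alpha\;\leq\;h(\aleph_0)\;\leq\;\sup_{\alpha<\omega_3}r_\alpha.
\]
The loss comes from making the coloring in Theorem~\ref{thm:positive} allow for every $m\in\omega^\omega$.

\begin{quest}
If $V=L$, is $h(\aleph_0)$ equal to the lower bound above?
\end{quest}

The cardinals produced by Theorem~\ref{thm:negative} are large in $L$, but the argument allows them to be small in $V$. Since stationary reflection can be forced at accessible cardinals, Morley's original bound might be attainable.

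\begin{quest}
Is it consistent, relative to large cardinals, that $h(\aleph_0)=\beth_{(2^{\aleph_0})^+}$?
\end{quest}

Finally, the obstruction in Section~\ref{sec:negative} applies to trees with more than $\omega+1$ levels, since the higher levels can be ignored. The construction in Section~\ref{sec:positive}, however, depends on the splitting levels having order type $\omega$.

\begin{quest}
What is the consistency strength of extraction for trees with $\omega_1+1$ levels?
\end{quest}

\end{document}
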